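\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bft}{\mathbf t}
\newcommand{\cS}{\mathscr S}
\newcommand{\cH}{\mathscr H}
\newcommand{\cP}{\mathscr P}
\newcommand{\Bfr}{\mathbb B^{\mathrm{fr}}_\lambda}
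\newcommand{\ZF}{\mathrm{ZFC}^*}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\uf}{uf}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Hanf numbers for stable theories]{Hanf numbers for stable theories:\\ when is the Boolean algebra needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a complete first order theory and $\lambda\ge|T|$. Let $H(\bfN_{\lambda,T})$ be the Hanf number for omitting a type in a model of a theory $T_1\supseteq T$ of size $\le\lambda$ whose reduct to the vocabulary of $T$ is saturated. For strictly stable $T$, Shelah expressed this number through $\kappa(T)$ and the Boolean algebra of formulas of $T$. Assuming GCH, we determine the cardinals at which the algebra can provably be eliminated. If $\lambda$ is singular or $\aleph_0$, it can be replaced by the truth value of ``$T$ is stable in $\lambda$''. For every other $\lambda$, a forcing which preserves cofinalities and GCH gives $2^\lambda$ theories with the same stability spectrum and distinct Hanf numbers. If $V=L$, then for each $\lambda$ there are exactly three values, and all unsuperstable theories, stable or not, have the value $H(\bbL_{\lambda^+,\aleph_1})$.
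\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and Results}

The following notions come from a problem of Newelski \cite{Ne12}. Let $T$ be a complete first order theory with infinite models and let $\lambda\ge|T|$ be infinite.
\begin{itemize}
\item $\bfN_{\lambda,T}$ consists of the triples $\bft=(T,T_1,p)$, where $T_1\supseteq T$ is a first order theory in a vocabulary of size $\le\lambda$ and $p$ is a type in that vocabulary.
\item A model of $\bft$ is a model of $T_1$ which omits $p$ and whose $\tau_T$-reduct is saturated. The class of cardinalities of such models is $\spec_\bft$.
\item $H(\bfN_{\lambda,T})$ is the supremum of the cardinals $\mu^+$, where $\mu\in\spec_\bft$ for some $\bft\in\bfN_{\lambda,T}$ with bounded spectrum.
\end{itemize}
Baldwin and Shelah \cite{BaSh11} showed that, when $T$ is allowed to vary, this Hanf number is essentially the L\"owenheim number of second order logic. In \cite{BaSh14} they obtained much smaller bounds for superstable $T$.

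Shelah \cite[Question 0.1]{Sh20} asked for the value for each fixed $T$. His main result \cite[Theorem 2.1]{Sh20} concerns strictly stable $T$. With $\kappa=\kappa_r(T)$, it says that the classes $\spec_\bft$ are exactly the spectra of a logic $\bbL_{\lambda^+,\kappa}[\bbB_T]$. Here $\bbB_T$ is the Boolean algebra of formulas of $T$, and a model is required to list all its ultrafilters. Consequently
\[
H(\bbL_{\lambda^+,\kappa})\le H(\bfN_{\lambda,T})=H(\bbL_{\lambda^+,\kappa}[\bbB_T])<H(\bbL_{(2^\lambda)^+,\kappa}).
\]
Variants for superstable $T$ are given there too. The answer thus depends on an essentially arbitrary Boolean algebra, and \cite{Sh20} does not determine how much of the algebra matters.

\begin{question}\label{q}
Is $H(\bfN_{\lambda,T})=H(\bbL_{\lambda^+,\kappa_r(T)})$ for all strictly stable $T$? If not, is $H(\bfN_{\lambda,T})$ at least determined by the stability spectrum of $T$?
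\end{question}

Let $\cS(\lambda,T)$, $\cS_{\lambda,\kappa}$ and $\cS_{\lambda,\kappa}[\bbB]$ be the families of spectra, from $2^\lambda$ on, of $\bfN_{\lambda,T}$, $\bbL_{\lambda^+,\kappa}$ and $\bbL_{\lambda^+,\kappa}[\bbB]$ respectively; see \ref{logic}. Each family determines the corresponding Hanf number. Let $\Bfr$ be the free Boolean algebra on $\lambda$ generators. Our first theorem removes $\bbB_T$ from Shelah's.

\begin{theorem}\label{A}
Let $T$ be stable, $\lambda\ge|T|$ and $\kappa=\kappa_r(T)$.

\noindent 1) Assume at least one of the following:
\begin{enumerate}
\item[(a)] $\lambda$ is $\aleph_0$ or a strong limit cardinal of cofinality $\aleph_0$;
\item[(b)] $\lambda>\cf(\lambda)>\aleph_0$ and the cardinals $\gamma<\lambda$ with $2^\gamma=\gamma^+$ form a stationary subset of $\lambda$;
\item[(c)] $V=L$.
\end{enumerate}
Then
\[
\cS(\lambda,T)=\begin{cases}\cS_{\lambda,\kappa}&\text{if $T$ is stable in $\lambda$},\\ \cS_{\lambda,\kappa}[\Bfr]&\text{otherwise}.\end{cases}
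\]
In particular $H(\bfN_{\lambda,T})$ depends only on $\lambda$ and the stability spectrum of $T$.

\noindent 2) Let $T$ be strictly stable. Assume that $V=L$, or that $\lambda$ is strong limit of cofinality $<\kappa$, or that $\lambda$ is strong limit singular and $0^\#$ does not exist. Then $\cS(\lambda,T)=\cS_{\lambda,\kappa}$, so $H(\bfN_{\lambda,T})=H(\bbL_{\lambda^+,\kappa})$.
\end{theorem}

In $L$ even the value of an uncountable $\kappa_r(T)$ is irrelevant. Let $\ell_\lambda$ be the supremum of the ordinals $\min\{\alpha:a\in V_\alpha\models\varphi(a)\}$, over all formulas $\varphi$ and all $a\in\cH(\lambda^+)$ for which the minimum exists. This is the usual set theoretic description of the L\"owenheim number of second order $\bbL_{\lambda^+,\aleph_0}$.

\begin{theorem}\label{B}
Assume $V=L$. For every complete $T$ and $\lambda\ge|T|$,
\[
H(\bfN_{\lambda,T})=\begin{cases}
H(\bbL_{\lambda^+,\aleph_0})&\text{if $T$ is superstable and stable in $\lambda$},\\
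H(\bbL_{\lambda^+,\aleph_0}[\Bfr])&\text{if $T$ is superstable and not stable in $\lambda$},\\
H(\bbL_{\lambda^+,\aleph_1})=\ell_\lambda&\text{if $T$ is not superstable}.
\end{cases}
\]
For each $\lambda$ the three values are distinct and all occur.
\end{theorem}

In the other direction, the dependence on the algebra can be as large as possible. Note that up to renaming there are only $2^\lambda$ theories of size $\le\lambda$.

\begin{theorem}\label{C}
Assume $\aleph_1\le\theta=\theta^{<\theta}\le\lambda<\nu=\cf(\nu)$ and $\diamondsuit_\nu$. Some $\theta$-complete $\theta^+$-c.c.\ forcing of size $\nu$ forces $2^\theta=2^\lambda=\nu$ and the following. For every regular $\kappa\le\theta$ there are stable theories $T_i$ $(i<2^\lambda)$ such that:
\begin{enumerate}
\item[(a)] $|T_i|=\theta$, $\kappa_r(T_i)=\kappa$ and $|D(T_i)|=2^\lambda$, so all the $T_i$ have the same stability spectrum;
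\item[(b)] $\langle H(\bfN_{\lambda,T_i}):i<2^\lambda\rangle$ is strictly increasing.
\end{enumerate}
\end{theorem}

No large cardinals are used here, and the ground model may contain any. Together the theorems answer Question \ref{q}.

\begin{conclusion}\label{D}
1) Both parts of Question \ref{q} are independent of $\mathrm{ZFC}+\mathrm{GCH}$, if ZFC is consistent.

\noindent 2) Assume GCH. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda$ is singular or $\aleph_0$;
\item[(b)] in every generic extension preserving cofinalities and GCH, stable theories $T$ of size $\le\lambda$ with the same stability spectrum have the same $H(\bfN_{\lambda,T})$.
\end{enumerate}
\end{conclusion}

Over a model of GCH, Theorem \ref{C} applies to every uncountable $\lambda$ and regular $\kappa\le\lambda$, with $\theta=\kappa+\aleph_1$. In the remaining cases, $\lambda=\aleph_0$ and $\kappa=\lambda^+$, its conclusion is refutable, by \ref{A}(1)(a) and \ref{full}. We do not know whether \ref{A}(1) holds in ZFC for all strong limit singular $\lambda$. By (a) and (b) it does under the singular cardinal hypothesis.

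Several ingredients are adapted from earlier work. Section 2 is in substance due to Shelah \cite{Sh20}. We prove a version with one algebra for all stable $T$, chosen so that it also records stability in $\lambda$. Cases (a) and (b) of \ref{A}(1) use the perfect set argument of Stone \cite{St62}, and Silver's argument in the form applied to degrees by Friedman \cite{Fr81}. The use of levels of $L$ and of the covering lemma to compare Hanf numbers follows \cite{KfSh86} and \cite[3.4]{Sh92}. For unstable theories the value $\ell_\lambda$ goes back to \cite{BaSh11}.

Hanf numbers were controlled by forcing in \cite{Va80} and \cite{Sh92}. Section 4 shares its general plan with \cite[3.2]{Sh92}: settle which sentences of the weaker logic have bounded spectrum, and let the stronger logic define this information. Our forcing is a variant of Stewart's forcing for a Kurepa tree, see \cite{Je71}. The main new point is to code the information into the ultrafilters of an algebra without making it obsolete; see \ref{diamond} and \ref{absorb}.

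\subsection{Preliminaries}

\begin{notation}
1) $\lambda$ is infinite, $\kappa\le\lambda^+$ is regular, and $\bfC=\{\mu:\mu=\mu^{<\kappa}\ge2^\lambda\}$.

\noindent 2) $\bbB$ is a Boolean algebra of size $\le\lambda$ and $\uf(\bbB)$ is its set of ultrafilters. The two-element algebra is $\mathbf 2$.

\noindent 3) Algebras, vocabularies, sentences and models of size $\le\lambda$ are taken in $\cH(\lambda^+)$, the family of sets of hereditary cardinality $\le\lambda$. Variables are indexed by ordinals $<\lambda$.

\noindent 4) $D(T)$ is the set of complete types over $\emptyset$ in finitely many variables. For stable $T$, $\kappa_r(T)\le|T|^+$ is the least regular $\kappa$ such that every complete type in finitely many variables does not fork over some subset of its domain of size $<\kappa$.

\noindent 5) $\varphi^{\mathrm{if}(s)}$ is $\varphi$ if $s$ holds and $\neg\varphi$ otherwise.
\end{notation}

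\begin{definition}[see {\cite[1.5]{Sh20}}]\label{logic}
1) A \emph{$\bbB$-model} is a structure whose vocabulary includes $P,Q,R$ and constants $c_b$ $(b\in\bbB)$, in which the $c_b$ list $P$ without repetition, $R\subseteq P\times Q$, and $q\mapsto\{b:c_bRq\}$ is a bijection from $Q$ onto $\uf(\bbB)$.

\noindent 2) For $\psi\in\bbL_{\lambda^+,\kappa}$, let $\spec_\psi[\bbB]$ be the class of $\mu\in\bfC$ in which $\psi$ has a $\bbB$-model. The family of these classes is $\cS_{\lambda,\kappa}[\bbB]$. The supremum of $\mu^+$, for $\mu$ in a bounded member of the family, is $H(\bbL_{\lambda^+,\kappa}[\bbB])$. We omit $\bbB$ when $\bbB=\mathbf2$.

\noindent 3) $\cS(\lambda,T)=\{\spec_\bft\setminus2^\lambda:\bft\in\bfN_{\lambda,T}\}$.
\end{definition}

By the downward L\"owenheim--Skolem theorem, $\spec_\psi[\bbB]$ is bounded if and only if the cardinalities of all $\bbB$-models of $\psi$ are bounded. Restricting to $\bfC$ does not change the Hanf number \cite[1.7(1)]{Sh20}.

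We use the forking calculus of \cite[Ch.~III]{Sh90}, and in particular the following. For part 1) see also \cite[VIII.4.7]{Sh90}, and for part 4) see \cite[\S5.1]{CK}.

\begin{fact}\label{facts}
Let $T$ be stable.

\noindent 1) For $\mu\ge2^{|T|}$, $T$ has a saturated model of size $\mu$ iff $T$ is stable in $\mu$ iff $\mu^{<\kappa_r(T)}=\mu$.

\noindent 2) A complete type over a model does not fork over a subset $C$ iff it is definable almost over $C$. Two distinct such types are separated by a $C$-definable equivalence relation with finitely many classes.

\noindent 3) If $\varphi(\bar x,\bar a)$ forks over $C$, then for some $k$ its instances along a Morley sequence of $\stp(\bar a/C)$ are $k$-inconsistent. If $q$ does not fork over $C$ and $q\rest C$ is stationary, then each formula of $q$ is satisfied by all but finitely many members of any Morley sequence of $q\rest C$.

\noindent 4) A $\kappa$-homogeneous model realizing every type in $D(T)$ is $\kappa$-saturated.
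\end{fact}

\section{The frame}

We compare the logics by asking which sets a model of set theory must contain once it contains all ultrafilters of $\bbB$.

\begin{convention}
$\ZF$ is a finite fragment of ZFC which proves the finitely many theorems that we apply inside its models. A cardinal $\chi$ is \emph{suitable} if $\chi=\beth_\chi$, $\cf(\chi)>\lambda$, and $V_\chi$ satisfies $\ZF$ and reflects the finitely many formulas in use. There are arbitrarily large suitable cardinals. We identify the well-founded part of a model $(M,E)$ of $\ZF$ with its transitive collapse, and say that $M$ \emph{contains} $a$ if $a$ lies in this part.
\end{convention}

\begin{definition}
1) A \emph{host} is a model $M$ of $\ZF$ which contains $\lambda$. For $x\in M$ let $x_M=\{y\in M:yEx\}$. Sets of this form are \emph{coded} in $M$, and a sequence is coded if its graph is. If $M$ regards $n$ as a structure for a vocabulary which $M$ contains, then $n_M$ is the corresponding actual structure.

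\noindent 2) $M$ is \emph{$\kappa$-closed} if all its subsets of size $<\kappa$ are coded. A \emph{$(\kappa,\bbB)$-host} is a $\kappa$-closed host containing $\bbB$ and each ultrafilter of $\bbB$.

\noindent 3) For a formula $\varphi$ of set theory and $a\in\cH(\lambda^+)$, let $\Sp_{\kappa,\bbB}(\varphi,a)$ be the class of cardinals $|x_M|$, where $M$ is a $(\kappa,\bbB)$-host containing $a$ and $M\models\varphi(x,a)$. We always regard $\lambda$ as part of $a$.
\end{definition}

Every host is $\aleph_0$-closed, and every $\aleph_1$-closed host is well founded. For suitable $\chi$, $V_\chi$ is a $(\kappa,\bbB)$-host. A host has the standard $\omega$, so it is correct about finiteness, first order satisfaction and finite satisfiability.

\begin{observation}\label{abs}
Let a host $M$ contain $\psi\in\bbL_{\lambda^+,\kappa}$, $\bbB$ and each ultrafilter of $\bbB$. Let $m$ be a structure in $M$, and suppose that every sequence from $m_M$ of length $<\min(\kappa,\lambda+1)$ is coded. Then $m_M$ is a $\bbB$-model of $\psi$ iff $M$ says that $m$ is one.
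\end{observation}

\begin{proof}
$M$ computes $\uf(\bbB)$ correctly. Every assignment to the free variables of a subformula of $\psi$ is coded, so satisfaction is absolute by induction on subformulas.
\end{proof}

\begin{claim}\label{host}
1) $\Sp_{\kappa,\bbB}(\varphi,a)\cap\bfC\in\cS_{\lambda,\kappa}[\bbB]$.

\noindent 2) If $\Sp_{\kappa,\bbB}(\varphi,a)$ is bounded and $V_\chi\models\varphi(x,a)$ for a suitable $\chi$, then $2^{|x|+\lambda}<H(\bbL_{\lambda^+,\kappa}[\bbB])$.

\noindent 3) Let $a\in\cH(\lambda^+)$ and let the sentence $\vartheta$ hold in $V_\chi$ for all suitable $\chi$. Suppose that every $(\kappa,\bbB)$-host of size $\ge2^\lambda$ which contains $a$ and satisfies $\vartheta$ contains each ultrafilter of $\bbB'$. Then $\cS_{\lambda,\kappa}[\bbB']\subseteq\cS_{\lambda,\kappa}[\bbB]$.
\end{claim}

\begin{proof}
1) Let $t$ be a transitive set of size $\lambda$ with $\lambda,a,\bbB\in t$. Use a relation symbol $E$, constants $c_z$ $(z\in t)$ and $x$, and a function symbol $f$. Let $\psi\in\bbL_{\lambda^+,\kappa}$ say:
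\begin{itemize}
\item $\ZF$ and $\varphi(x,c_a)$ hold, and each subset of size $<\kappa$ is coded;
\item $\forall y\,(yEc_z\leftrightarrow\bigvee_{w\in z}y=c_w)$, for $z\in t$;
\item $f$ is a bijection from the universe onto $\{y:yEx\}$;
\item $P$ consists of the elements of $c_\bbB$, $Q$ of its ultrafilters in the sense of $E$, and $R=E\cap(P\times Q)$.
\end{itemize}
A $\bbB$-model of $\psi$ is a $(\kappa,\bbB)$-host $M$ with $|x_M|=\|M\|$. Conversely, let $M,x$ witness $\mu\in\Sp_{\kappa,\bbB}(\varphi,a)\cap\bfC$. As $\mu^{<\kappa}=\mu\ge2^\lambda$, there is a $\kappa$-closed elementary submodel of size $\mu$ which includes $t\cup\uf(\bbB)\cup x_M\cup\{x\}$. It expands to a $\bbB$-model of $\psi$.

2) Apply 1) to ``$y=\cP(x\cup\lambda)$ for some $x$ with $\varphi(x,a)$''. In any host $|y_M|\le2^{|x_M|+\lambda}$, so the spectrum is bounded. It contains $2^{|x|+\lambda}\in\bfC$.

3) Given $\psi$, apply 1) to ``$\vartheta$ holds and $x$ is the universe of a $\bbB'$-model of $\psi$'', with parameter $(a,\bbB',\psi)$. By \ref{abs} the resulting class is included in $\spec_\psi[\bbB']$. The hosts $V_\chi$ give equality.
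\end{proof}

Call $\bbB$ \emph{full} (for $\lambda,\kappa$) if for some $a,\vartheta$ the hosts described in \ref{host}(3) contain every subset of $\lambda$. Clearly $\Bfr$ is full, and every algebra is full when $\kappa=\lambda^+$.

\begin{conclusion}\label{full}
$\cS_{\lambda,\kappa}\subseteq\cS_{\lambda,\kappa}[\bbB]\subseteq\cS_{\lambda,\kappa}[\Bfr]$. The first inclusion is an equality if $|\uf(\bbB)|\le\lambda$, and the second is an equality if $\bbB$ is full.
\end{conclusion}

\begin{proof}
Use \ref{host}(3). To pass from subsets of $\lambda$ to ultrafilters, put an enumeration of the algebra into the parameter. If $|\uf(\bbB)|\le\lambda$, put $\uf(\bbB)$ itself into it.
\end{proof}

\begin{claim}\label{three}
$H(\bbL_{\lambda^+,\aleph_0})<H(\bbL_{\lambda^+,\aleph_0}[\Bfr])<H(\bbL_{\lambda^+,\aleph_1})$.
\end{claim}

\begin{proof}
For the first inequality compare \cite[1.7(5)]{Sh20}. Recall that $H(\bbL_{\mu^+,\aleph_0})\le\beth_{(2^\mu)^+}$, see \cite[VII.5]{Sh90}. A host which contains all subsets of $\lambda$ contains all $\omega$-sequences of them. So its well-orderings of $\cP(\lambda)$ are true well-orderings, and its $(2^\lambda)^+$ is a standard ordinal $\le(2^\lambda)^+$. Now apply \ref{host}(2) to ``$x=V_{(2^\lambda)^+}$''.

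Being a $\Bfr$-model is expressible in $\bbL_{(2^\lambda)^+,\aleph_0}$, so the middle number is at most $\beth_\delta$ for $\delta=(2^{2^\lambda})^+$. A transitive host computes $\delta$ as an ordinal $\le\delta$. Apply \ref{host}(2) to ``$x=V_{(2^{2^\lambda})^+}$'', with $\kappa=\aleph_1$.
\end{proof}

The last observation describes the triples which we shall use.

\begin{observation}\label{triple}
Let $a\in\cH(\lambda^+)$ have $T$ among its components, and let $\varphi(n,a)$ imply that $n$ is a model of $T$. There is $\bft\in\bfN_{\lambda,T}$ whose spectrum is the class of $\|M\|$, for hosts $M$ containing $a$ and having an element $n$ such that $M\models\varphi(n,a)$ and $n_M$ is saturated of size $\|M\|$. In particular $\|n\|\in\spec_\bft$ whenever $n$ is saturated of size $\ge\lambda$ and $V_\chi\models\varphi(n,a)$ for a suitable $\chi$.
\end{observation}

\begin{proof}
Take a transitive $t$ of size $\lambda$ with $\lambda,a\in t$. Let $T_1$ consist of $T$, $\ZF$ for a new symbol $E$, the quantifier-free diagram of $(t\cup\{t\},\in)$ in constants $c_z$, ``$c_t$ is transitive'', $\varphi(n,c_a)$, and axioms saying that a new function is an isomorphism from the $\tau_T$-reduct onto $n$. Let $p(x)=\{xEc_t\}\cup\{x\ne c_z:z\in t\}$. For the last assertion take an elementary submodel of $V_\chi$ of size $\|n\|$ which includes $t\cup\{t,n\}$ and the universe of $n$.
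\end{proof}

\section{One equality for all stable $T$}

\subsection{Choosing the Algebra}

\begin{hypothesis}
Until \ref{examples}, $T$ is stable, $\lambda\ge|T|$ and $\kappa=\kappa_r(T)$.
\end{hypothesis}

We use formulas over a model in place of formulas over $\emptyset$. The model has to exhibit all the multiplicities which occur in $T$; compare \cite[III.5]{Sh90}.

\begin{definition}
1) A \emph{scheme} in $N\models T$ is a tuple $s=(C,d,\langle E_i,\bar e_i:i<\lambda\rangle)$ as follows. We have $C\subseteq N$, $|C|\le\lambda$ and $d\in N$. The $E_i$ list, with repetitions allowed, all formulas over $C$ defining an equivalence relation on $N$ with finitely many classes. The tuple $\bar e_i$ lists one element of each $E_i$-class.

\noindent 2) A \emph{thread} of length $\delta\le\lambda$ is a sequence $f$ with $f(i)\in\bar e_i$ for $i<\delta$, such that $\tp(d/C)\cup\{E_i(x,f(i)):i<\delta\}$ is consistent.
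\end{definition}

The solution sets of the types given by two threads of length $i<\lambda$ are conjugate over $C$. So all threads of length $i$ have the same finite number $k_i\ge1$ of one-step extensions. Also, the union of a chain of threads is a thread. Recording at each step which extension is taken therefore gives a bijection between the threads of length $\lambda$ and $\prod_{i<\lambda}k_i$. Let $\gamma(s)\le\lambda$ be the order type of $\{i:k_i>1\}$.

A host in which $N$ and $s$ are coded computes this recursion correctly in both directions. Hence:
\begin{equation}\label{threads}
\text{the host codes all threads of $s$ iff it contains all subsets of $\gamma(s)$.}
\end{equation}
For infinite $\gamma(s)$, the direction from right to left uses a bijection between $\gamma(s)$ and $\gamma(s)\times\omega$ in the host.

\begin{definition}
1) A model $N_0$ of $T$ of size $\le\lambda$ is \emph{rich} if:
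\begin{enumerate}
\item[(a)] every value $\gamma(s)$, for $s$ a scheme in any model of $T$, is taken by a scheme in $N_0$;
\item[(b)] if $T$ is not stable in $\lambda$, then there are more than $\lambda$ types over $N_0$.
\end{enumerate}
2) $\bbB(N_0)$ is the algebra of sequences $\langle X_k:1\le k<\omega\rangle$, with $X_k\subseteq{}^kN_0$ definable with parameters, such that either almost all $X_k$ are empty or almost all equal ${}^kN_0$.
\end{definition}

Rich models exist, as there are at most $\lambda$ values $\gamma(s)$ and each scheme involves at most $\lambda$ elements. Apart from one trivial ultrafilter, the ultrafilters of $\bbB(N_0)$ correspond to the complete types over $N_0$ in finitely many variables.

\begin{theorem}\label{rep}
If $N_0$ is rich, then $\cS(\lambda,T)=\cS_{\lambda,\kappa}[\bbB(N_0)]$ and the two Hanf numbers are equal. Moreover $|\uf(\bbB(N_0))|\le\lambda$ iff $T$ is stable in $\lambda$.
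\end{theorem}

\begin{proof}
The two inclusions are \ref{dir1} and \ref{dir2} below. By \ref{host}(2) the family has a bounded nonempty member, so cardinals below $2^\lambda$ do not affect the Hanf numbers. The last assertion follows from richness.
\end{proof}

Fix a rich $N_0$ and let $\bbB=\bbB(N_0)$. By \ref{facts}(1), $\spec_\bft\setminus2^\lambda=\spec_\bft\cap\bfC$.

\subsection{Given $\bft\in\bfN_{\lambda,T}$}

\begin{claim}\label{dir1}
$\spec_\bft\cap\bfC\in\cS_{\lambda,\kappa}[\bbB]$.
\end{claim}

\begin{proof}
Let $a$ consist of $\bft$, $N_0$ and a list of schemes in $N_0$, one for each value $\gamma(s)$. We apply \ref{host}(1) to ``$x$ is the universe of a model of $\bft$ of size $>\lambda$''. Satisfying $T_1$ and omitting $p$ are absolute. So it suffices to take a $(\kappa,\bbB)$-host $M$ containing $a$ which regards $n$ as a saturated model of $T$ of size $>\lambda$, and to show that $N=n_M$ is saturated when $\|N\|>\lambda$.

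\smallskip\noindent $(*)_1$ $N$ is $\kappa$-saturated.

[Why? $M$ contains all types over $N_0$, hence all members of $D(T)$, so $N$ realizes them. A partial elementary map of $N$ of size $<\kappa$ is coded, together with an enumeration of length $\le\lambda$. So $M$ extends it to any further point. Use \ref{facts}(4).]

\smallskip\noindent $(*)_2$ If a scheme in $N$ is coded, then so are all its threads.

[Why? Each thread of a scheme in $N_0$ can be read off a type over $N_0$. Use richness and both directions of \eqref{threads}.]

\smallskip\noindent $(*)_3$ Every complete $1$-type $q$ over $N$ is coded.

[Why? Choose $C\subseteq N$ of size $<\kappa$ over which $q$ does not fork, and $d\in N$ realizing $q\rest C$. Inside $M$ complete $(C,d)$ to a scheme; it is a true scheme in $N$. The type $q$ determines a thread $f$ of length $\lambda$, which is coded by $(*)_2$. By saturation in $M$, some $c\in N$ satisfies all $E_i(x,f(i))$. Thus $E_i(x,c)\in q$ for all $i$.

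In $M$ let $r$ be the nonforking extension of $\stp(c/C)$ to $n$. For each $\phi(x,\bar y)$, the set $\{\bar b:\phi(x,\bar b)\in r\}$ is a union of classes of a $C$-definable equivalence relation with finitely many classes. This is absolute, so the complete type $r_M$ over $N$ does not fork over $C$. It contains every $E_i(x,c)$, so $r_M=q$ by \ref{facts}(2).]

\smallskip
Now let $A\subseteq N$ with $|A|<\|N\|$, and let $q,r,C,c$ be as above, with $q$ not realized in $N$. In $M$ the type $r\rest(C\cup\{c\})$ is stationary and has a Morley sequence $I$ in $n$ of size $\|n\|$. Hence $|I_M|=\|N\|$. By \ref{facts}(3) in $M$, each formula of $q$ fails for only finitely many members of $I_M$. As $|A|+\lambda<\|N\|$, some member realizes $q\rest A$. So $N$ is saturated.
\end{proof}

\subsection{Given $\psi\in\bbL_{\lambda^+,\kappa}$}

We need a standard tree of formulas.

\begin{claim}\label{tree}
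Let $\sigma<\kappa$ be regular. There are formulas $\varphi_i(\bar x,\bar y_i)$ $(i<\sigma)$ such that for every infinite set $Y$, some model of $T$ has tuples $\bar a_\rho$ $(\rho\in{}^{i+1}Y,\ i<\sigma)$ satisfying:
\begin{enumerate}
\item[(a)] for $\rho\in{}^iY$, no tuple satisfies $\varphi_i(\bar x,\bar a_{\rho\cat y})$ for infinitely many $y\in Y$;
\item[(b)] for $\eta\in{}^\sigma Y$, the following set is consistent:
\[
\Gamma_\eta=\{\varphi_i(\bar x,\bar a_{(\eta\rest i)\cat y})^{\mathrm{if}(y=\eta(i))}:i<\sigma,\ y\in Y\}.
\]
\end{enumerate}
\end{claim}

\begin{proof}
As $\sigma<\kappa_r(T)$, there are $\bar c$ and formulas $\varphi_i(\bar x,\bar a_i)$ $(i<\sigma)$ true of $\bar c$, with $\varphi_i(\bar x,\bar a_i)$ forking over $A_i=\acl^{\mathrm{eq}}(\bar a_j:j<i)$. Well-order ${}^{<\sigma}Y$ so that shorter sequences come first. Choose elementary maps $f_\rho$ with domain $A_i$ for $\rho\in{}^iY$, increasing and continuous along branches. For $\rho\in{}^{i+1}Y$, make $f_\rho(A_{i+1})$ independent over $f_\rho(A_i)$ from all earlier ranges, and put $\bar a_\rho=f_\rho(\bar a_i)$. Siblings form a Morley sequence over $f_\rho(A_i)$, so (a) holds by \ref{facts}(3).

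Fix $\eta$ and let $f_\eta=\bigcup_{i<\sigma}f_{\eta\rest i}$. Let $\bar c'$ realize $f_\eta(\tp(\bar c/A_\sigma))$ independently from all ranges over $f_\eta(A_\sigma)$. It satisfies the positive part of $\Gamma_\eta$. For $y\ne\eta(i)$, the tuple $\bar a_{(\eta\rest i)\cat y}$ is independent from $f_\eta(A_{i+1})$ over $f_\eta(A_i)$. By induction and transitivity the same holds for $f_\eta(A_j)$, $i<j\le\sigma$, and then for $\bar c'$. So $\bar c'$ does not satisfy $\varphi_i(\bar x,\bar a_{(\eta\rest i)\cat y})$, which forks over $f_\eta(A_i)$.
\end{proof}

\begin{claim}\label{dir2}
$\spec_\psi[\bbB]\in\cS(\lambda,T)$.
\end{claim}

\begin{proof}
Let $\varepsilon=\min(\kappa,\lambda+1)$ and let $\Sigma$ be the set of infinite regular cardinals $<\kappa$. Put these, $T,N_0,\bbB,\psi$ and the formulas of \ref{tree} into the parameter. Take $\bft$ from \ref{triple} for the following statement about $n$:
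\begin{itemize}
\item $N_0\prec n$, and the universe $Y$ of $n$ satisfies $|{}^{<\varepsilon}Y|=|Y|$;
\item there is a $\bbB$-model $m$ of $\psi$ with universe $Y$;
\item for each $\sigma\in\Sigma$, $n$ has tuples as in \ref{tree} for $\sigma$ and $Y$.
\end{itemize}
If $\mu\in\spec_\psi[\bbB]$, then there is a saturated $n\succ N_0$ of size $\mu$. It satisfies the statement, since it is universal and each tree has at most $\mu^{<\kappa}=\mu$ parameters. So $\mu\in\spec_\bft$.

Conversely, let $M,n$ witness $\mu\in\spec_\bft\cap\bfC$. All types over $N_0$ are realized in $n_M$, so $M$ contains each ultrafilter of $\bbB$. By \ref{abs} it remains to show that every sequence from $Y_M$ of length $<\varepsilon$ is coded.

Let $\eta$ be a counterexample of least length $\sigma$. Then $\sigma$ is a limit ordinal. If it were singular, take the codes of $\cf(\sigma)$ initial segments of $\eta$ of cofinal lengths. They would form a coded sequence, because $M$ has a bijection between ${}^{<\varepsilon}Y$ and $Y$, and so $\eta$ would be coded. Hence $\sigma\in\Sigma$.

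Consider $\Gamma_\eta$ for the tree given by $M$, with $y$ ranging over $Y_M$. Each finite part of it concerns a coded initial segment of $\eta$, so $\Gamma_\eta$ is consistent. By saturation some $\bar c$ in $n_M$ realizes its positive part. For each $i$, only finitely many $\varphi_i(\bar x,\bar a_{(\eta\rest i)\cat y})$ hold of $\bar c$. Let $\bar c'$ realize the positive part together with the at most $\sigma$ formulas of $\Gamma_\eta$ which fail for $\bar c$. Then $\eta(i)$ is the unique $y$ such that both $\bar c$ and $\bar c'$ satisfy $\varphi_i(\bar x,\bar a_{(\eta\rest i)\cat y})$. So $M$ defines $\eta$ by recursion from $\bar c,\bar c'$, a contradiction.
\end{proof}

\subsection{Examples}

The following theories are essentially those of \cite[1.12]{Sh20}.

\begin{claim}\label{examples}
For all $\bbB$ and regular $\kappa\le\lambda^+$ there is a stable $T=T_{\bbB,\kappa}$ with $|T|\le\lambda$, $\kappa_r(T)=\kappa$ and $\cS(\lambda,T)=\cS_{\lambda,\kappa}[\bbB]$. Moreover $|\bbB|\le|T|\le|\bbB|+\kappa$ and $|D(T)|\ge|\uf(\bbB)|$.
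\end{claim}

\begin{proof}
Let $T$ be the theory of the disjoint union of the following parts, each named by a predicate. One part is $\uf(\bbB)\times\omega$, with predicates $P_b=\{(D,k):b\in D\}$ for $b\in\bbB$. For each infinite regular $\sigma<\kappa$ there is a part ${}^\sigma\omega$, with the equivalence relations $E_{\sigma,i}$ $(i<\sigma)$ of agreement below $i$. Back-and-forth in finite reducts gives quantifier elimination.

So a type in finitely many variables over a model $N$ is determined by equalities, by the part (if any) of each variable, and by:
\begin{itemize}
\item an ultrafilter of $\bbB$ for each variable in the first part;
\item for each variable in the $\sigma$-th part, a sequence of length $\le\sigma$ of representatives in $N$ of those of its classes which meet $N$;
\item for two variables in the $\sigma$-th part, the first $i$, if any, at which they are inequivalent.
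\end{itemize}
Counting these types shows that $T$ is stable in $\mu\ge2^\lambda$ iff $\mu^{<\kappa}=\mu$. Thus $\kappa_r(T)=\kappa$. It also follows that a $\kappa$-closed host containing $\bbB$ and a rich $N_0$ contains all types over $N_0$ iff it contains all ultrafilters of $\bbB$. Apply \ref{host}(3) and \ref{rep}.
\end{proof}

\section{Eliminating the Boolean algebra}

\subsection{Only Stability in $\lambda$ Matters}

\begin{claim}\label{silver}
Assume \ref{A}(1)(b). There is $a\in\cH(\lambda^+)$ such that every host which contains $a$ and more than $\lambda$ subsets of $\lambda$ contains all subsets of $\lambda$.
\end{claim}

\begin{proof}
Note that $\lambda$ is strong limit. Let $\langle\lambda_i:i<\cf(\lambda)\rangle$ be an increasing continuous sequence of infinite cardinals with limit $\lambda$. The set $S$ of limit $i$ with $2^{\lambda_i}=\lambda_i^+$ is stationary. For $i\in S$ fix a well-ordering $\le_i$ of $\cP(\lambda_i)$ of type $\lambda_i^+$, and for $y\subseteq\lambda_i$ fix a map $e_{i,y}$ from $\lambda_i$ onto $\{x:x\le_iy\}$. Let $a$ consist of these objects and the set of partial functions from $\cf(\lambda)$ to $\lambda$ with bounded range. The latter set has size $\lambda$.

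For $X,Y\subseteq\lambda$ write $X\preceq Y$ if $X\cap\lambda_i\le_iY\cap\lambda_i$ for stationarily many $i\in S$. Any two sets are comparable. If $X\preceq Y$, Fodor's lemma gives a stationary $S'\subseteq S$ and $g:S'\to\lambda$ with bounded range such that
\[
X=\bigcup_{i\in S'}e_{i,Y\cap\lambda_i}(g(i)).
\]
So $Y$ has at most $\lambda$ predecessors, and a host containing $a$ and $Y$ contains them all. Given $X$, our host contains some $Y\not\preceq X$. Then $X\preceq Y$, so it contains $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
1) By \ref{rep} and \ref{full} it suffices to show that every $\bbB$ with $|\uf(\bbB)|>\lambda$ is full.

\smallskip\noindent\underline{Case (a)}. Write $\bbB$ as an increasing union of subalgebras $\bbB_k$ $(k<\omega)$ of size $<\lambda$. The pairs $(k,D\cap\bbB_k)$, for $D\in\uf(\bbB)$, form a tree with at most $\lambda$ nodes, whose branches are the ultrafilters. Call a node big if more than $\lambda$ branches pass through it. All but $\lambda$ branches consist of big nodes, so big nodes exist.

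Suppose that above some big node each level had at most $\gamma<\lambda$ big nodes. These would form at most $\gamma$ branches if $\gamma$ is finite, and at most $\gamma^{\aleph_0}<\lambda$ branches otherwise. This contradicts bigness.

So, for cardinals $\lambda_k$ increasing to $\lambda$, we can choose big nodes $e_k(x)$ for $x\subseteq\lambda_k$, pairwise incomparable for fixed $k$, with $e_{k+1}(x)$ strictly above $e_k(x\cap\lambda_k)$. For $X\subseteq\lambda$ the nodes $e_k(X\cap\lambda_k)$ determine an ultrafilter. A host containing it and $\langle e_k:k<\omega\rangle$ computes $X$.

\smallskip\noindent\underline{Case (b)}. Use \ref{silver}, adding an enumeration of $\bbB$ to the parameter.

\smallskip\noindent\underline{Case (c)}. By GCH and the previous cases we may assume that $\lambda$ is regular and uncountable. Let $M$ be a host satisfying $V=L$ and containing more than $\lambda$ subsets of $\lambda$. Suppose that $M$ regards $r$ as a well-ordering of $\lambda$. For $\gamma<\lambda$, $M$ has an isomorphism of $r\rest\gamma$ with an ordinal $<\lambda$. As $\cf(\lambda)>\aleph_0$, $r$ is a true well-ordering. Hence $(\lambda^+)^M$ is a standard ordinal $\alpha$. All subsets of $\lambda$ in $M$ lie in $L_\alpha$, so $\alpha\ge\lambda^+$. Thus $M$ contains every member of $L_{\lambda^+}\supseteq\cP(\lambda)$.

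\smallskip
2) It suffices to show that $\mathbf2$ is full. Suppose first that $\lambda$ is strong limit and $\cf(\lambda)<\kappa$. Take the set of bounded subsets of $\lambda$ as parameter; every subset of $\lambda$ is a union of fewer than $\kappa$ of them.

For the other cases, a $\kappa$-closed host of size $\ge2^\lambda$ is transitive and has at least $\lambda^+$ ordinals, so it includes $L_{\lambda^+}$. If $V=L$ we are done. Suppose that $0^\#$ does not exist and $\lambda$ is strong limit singular, without loss of generality of uncountable cofinality. By Jensen's covering lemma, $(\lambda^+)^L=\lambda^+$ and the singular cardinal hypothesis holds \cite[Ch.~18]{Je03}. So \ref{A}(1)(b) holds, the host contains $\lambda^+$ subsets of $\lambda$, and \ref{silver} applies.
\end{proof}

\subsection{The Constructible Universe}

\begin{proof}[Proof of Theorem \ref{B}]
The superstable cases follow from \ref{A}(1). The three values are distinct by \ref{three} and occur by \ref{examples}. It remains to treat unsuperstable $T$.

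\smallskip\noindent\underline{Stage A}: $H(\bfN_{\lambda,T})\le\ell_\lambda$ for every $T$.

Let $\spec_\bft$ be bounded and let $\mu>\lambda$ be the least regular cardinal outside it. By GCH, $\mu^{<\mu}=\mu$. A model of $\bft$ of size $\ge\mu$ would therefore have an elementary submodel of size $\mu$ with saturated $\tau_T$-reduct, obtained as the union of a chain of length $\mu$. So $\spec_\bft\subseteq\mu$. Now consider the least $\alpha$ such that $V_\alpha$ satisfies $\ZF$ and ``some regular cardinal $>\lambda$ is not in $\spec_\bft$''. We have $\mu<\alpha\le\ell_\lambda$.

\smallskip\noindent\underline{Stage B}: $\ell_\lambda\le H(\bbL_{\lambda^+,\aleph_1})$.

Let $\alpha_0$ be least with $a\in V_{\alpha_0}\models\varphi(a)$. Fix a cardinal $\gamma>\lambda$ with $V_{\alpha_0}\in L_\gamma$. Let $\varphi'(y,a)$ say that $V=L$, $y$ is an ordinal, and no $\alpha<y$ has $a\in V_\alpha\models\varphi(a)$. Then $\varphi'(\alpha_0,a)$ holds, and:

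\smallskip\noindent $(*)_0$ if a host contains $a$ and all ordinals $<\gamma$, and satisfies $\varphi'(y,a)$, then $y\le\alpha_0$.

\smallskip\noindent Indeed such a host includes $L_\gamma$, so it computes $V_{\alpha_0}$ correctly. Thus $\Sp_{\aleph_1,\mathbf2}(\varphi',a)$ is bounded, and $\alpha_0<H(\bbL_{\lambda^+,\aleph_1})$ by \ref{host}(2).

For strictly stable $T$ we have $H(\bbL_{\lambda^+,\aleph_1})\le H(\bfN_{\lambda,T})$ by \ref{rep} and \ref{full}. So both numbers equal $\ell_\lambda$.

\smallskip\noindent\underline{Stage C}: $\ell_\lambda\le H(\bfN_{\lambda,T})$ for unstable $T$.

Keep $a,\alpha_0,\gamma,\varphi'$ and fix an unstable formula $\phi(\bar x,\bar y)$. Take $\bft$ from \ref{triple} for the following statement. For some $y$ with $\varphi'(y,a)$, $n$ is a model of $T$ of size $\mu=(|y|+\lambda)^+$, with tuples $\bar a_\rho$ $(\rho\in{}^{<\mu}2)$ and $\bar b_\xi$ $(\xi<\mu)$ such that all the sets
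\[
\{\phi(\bar x,\bar a_{g\rest\xi})^{\mathrm{if}(g(\xi)=1)}:\xi<\mu\},\qquad
\{\phi(\bar x,\bar b_\xi)^{\mathrm{if}(\xi<\zeta)}:\xi<\mu\}
\]
are consistent, for $g\in{}^\mu2$ and $\zeta<\mu$. By GCH, $T$ has a saturated model of size $(|\alpha_0|+\lambda)^+$, and it satisfies the statement. So it suffices to show that $\spec_\bft$ is bounded.

Suppose that $M,n$ witness a member $>\gamma^+$. Then $|y_M|>\gamma$. By $(*)_0$ the least ordinal $\alpha$ which $M$ does not contain is $<\gamma$, and $\mu$ is nonstandard. There is no least nonstandard ordinal. So a property definable in $M$ which holds for all standard ordinals holds up to some nonstandard one.

\smallskip\noindent $(*)_1$ Every $X\subseteq\alpha$ is the set of standard ordinals in some $X^*\in M$.

[Why? Let $g$ be its characteristic function. We show by induction on $\delta\le\alpha$ that $g\rest\delta$ extends to some $g^*\in({}^\mu2)^M$. The proper initial segments of $g\rest\delta$ lie in $M$. By saturation some $\bar c$ realizes $\{\phi(\bar x,\bar a_{g\rest\xi})^{\mathrm{if}(g(\xi)=1)}:\xi<\delta\}$. In $M$ define $g^*(\xi)=1$ iff $\phi(\bar c,\bar a_{g^*\rest\xi})$.]

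\smallskip\noindent $(*)_2$ Any nonempty set $Z$ of at most $\gamma$ nonstandard ordinals $<\mu$ has a nonstandard strict lower bound.

[Why? Let $\bar c$ satisfy $\phi(\bar x,\bar b_\xi)$ for $\xi<\alpha$ and $\neg\phi(\bar x,\bar b_\zeta)$ for $\zeta\in Z$. The least $\zeta$ in $M$ with $\neg\phi(\bar c,\bar b_\zeta)$ is a nonstandard lower bound. Take a smaller nonstandard ordinal.]

\smallskip
For each partition $\bar X=\langle X_k:k<\omega\rangle$ of $\alpha$, apply $(*)_1$ to $\{\omega\xi+k:\xi\in X_k\}$. This gives a sequence $\langle X'_k:k<\omega\rangle\in M$ such that $X_k$ is the set of standard ordinals in $X'_k$. Consider the following statements about $\beta$, for all $X,Y\subseteq\alpha$, all $\bar X$ and $k$, and all $\xi<\alpha$:
\begin{gather*}
\beta\in(X\cap Y)^*\leftrightarrow\beta\in X^*\cap Y^*,\qquad \beta\in(\alpha\setminus X)^*\leftrightarrow\beta\notin X^*,\\
\beta\in\{\xi\}^*\rightarrow\beta=\xi,\qquad \beta\in X'_k\leftrightarrow\beta\in(X_k)^*,\qquad \beta\in\textstyle\bigcup_kX'_k.
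\end{gather*}
Each holds up to some nonstandard ordinal, and there are at most $2^{|\alpha|}\le\gamma$ of them. By $(*)_2$ one nonstandard $\beta$ satisfies them all. Then $\{X:\beta\in X^*\}$ is a countably complete nonprincipal ultrafilter on $\alpha$. By Scott's theorem this contradicts $V=L$.
\end{proof}

\section{Many Hanf numbers with one stability spectrum}

\begin{hypothesis}
$\theta,\lambda,\nu$ are as in Theorem \ref{C}; so $\nu^{<\nu}=\nu$. Fix a stationary and co-stationary $W\subseteq\nu$.
\end{hypothesis}

We add algebras $\bbB_i$ $(i<\nu)$ whose ultrafilters code prescribed subsets of $\nu$. The set coded by $\bbB_i$ will describe bounds for all sentences with bounded spectrum over the earlier algebras. The difficulty is that coding a set changes the universe, and hence may change which spectra are bounded. We shall use the fact that this change is monotone.

\subsection{The Forcing}

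For a sequence $s$ of length $\le\alpha$, let $s^{[\alpha]}$ be $s$ followed by zeros up to length $\alpha$.

\begin{definition}
1) For $F\subseteq\nu$, a condition in $\bbQ(F)$ is a triple $(\alpha,u,f)$ such that:
\begin{enumerate}
\item[(a)] $\alpha<\theta$, and $u\subseteq{}^\alpha4$ is nonempty and of size $<\theta$;
\item[(b)] $(s\rest\beta)^{[\alpha]}\in u$ whenever $s\in u$ and $\beta<\alpha$;
\item[(c)] $f$ maps a subset of $F$ of size $<\theta$ into $u$.
\end{enumerate}
2) $(\alpha',u',f')$ extends $(\alpha,u,f)$ when:
\begin{enumerate}
\item[(d)] $\alpha'\ge\alpha$, $\{s\rest\alpha:s\in u'\}=u$, $\dom(f')\supseteq\dom(f)$, and $f'(\xi)\rest\alpha=f(\xi)$ for $\xi\in\dom(f)$;
\item[(e)] for $\xi,\zeta\in\dom(f)$ and $\alpha\le\beta<\alpha'$: if $f'(\xi)(\beta)=1$ and $f'(\zeta)(\beta)=2$ then $\xi<\zeta$; and if $f'(\xi)(\beta)=3$ then $\xi\in W$.
\end{enumerate}
3) For $\bar F=\langle F_k:k\in K\rangle$, let $\bbP(\bar F)$ be the product of the $\bbQ(F_k)$ with supports of size $<\theta$. Write $\bar F\le\bar F'$ if $K\subseteq K'$ and $F_k\subseteq F'_k$ for $k\in K$.

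\noindent 4) Given a generic filter, $U_k$ is the tree of initial segments of members of the sets $u$ occurring at coordinate $k$. For $\xi\in F_k$, $b_{k,\xi}$ is the union of the sequences $f(\xi)$ occurring there.

\noindent 5) $\bbB_k$ is generated by $x_s$ $(s\in U_k)$, freely except that $x_{s'}\le x_s$ when $s\subseteq s'$, and $x_s\cap x_{s'}=0$ when $s,s'$ are incomparable.
\end{definition}

The ultrafilters of $\bbB_k$ correspond to the downward closed chains of $U_k$. The bounded chains are determined by $U_k$ and ${}^{<\theta}4$. Call a cofinal branch \emph{proper} if it is not eventually zero. Thus a host containing $U_k$ and ${}^{<\theta}4$ contains all ultrafilters of $\bbB_k$ iff it contains all proper branches of $U_k$.

\begin{claim}\label{forcing}
1) $\bbP(\bar F)$ is $\theta$-complete and $\theta^+$-c.c.

\noindent 2) If $\bar F\le\bar F'$, then $\bbP(\bar F)$ is a complete subforcing of $\bbP(\bar F')$.

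\noindent 3) In the extension by $\bbP(\bar F)$, $\langle b_{k,\xi}:\xi\in F_k\rangle$ lists the proper branches of $U_k$ without repetition. Moreover $\xi<\zeta$ iff $(b_{k,\xi}(\beta),b_{k,\zeta}(\beta))=(1,2)$ for unboundedly many $\beta<\theta$, and $\xi\in W$ iff $b_{k,\xi}$ takes the value $3$ unboundedly often.

\noindent 4) Let $\bar F\le\bar F'$, $F_j=F'_j$ and $\kappa\le\theta$. Let $G'\subseteq\bbP(\bar F')$ be generic and $G=G'\cap\bbP(\bar F)$. Then a $\bbB_j$-model of a sentence of $\bbL_{\lambda^+,\kappa}$ in $V[G]$ remains one in $V[G']$.
\end{claim}

\begin{proof}
1) Consider a sequence of length $<\theta$ of successively stronger conditions $(\alpha_i,u_i,f_i)$ in one coordinate. Put $\alpha=\sup_i\alpha_i$, $f(\xi)=\bigcup_if_i(\xi)$, and
\begin{equation}\label{limit}
u=\{s^{[\alpha]}:s\in\textstyle\bigcup_iu_i\}\cup\{f(\xi):\xi\in\dom(f)\}.
\end{equation}
By (b) and (d), the restrictions of the members of $u$ to $\alpha_i$ form exactly $u_i$, and $u$ satisfies (b). So $(\alpha,u,f)$ is a common extension.

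Two conditions of the product are compatible if, at each common coordinate, they have the same $\alpha$ and $u$ and their functions agree on the common domain. As $\theta^{<\theta}=\theta$, the $\Delta$-system lemma gives the chain condition.

2) Restriction of conditions to $\bar F$ preserves the order and is the identity on $\bbP(\bar F)$. So it suffices to show that an extension of the restriction of $q$ is compatible with $q$, and we may check this in one coordinate. Let $q=(\alpha,u,f)\in\bbQ(F')$, and let $(\alpha_1,u_1,f_1)\in\bbQ(F)$ extend $(\alpha,u,f\rest F)$. Extend $f_1$ by $\xi\mapsto f(\xi)^{[\alpha_1]}$ for $\xi\in\dom(f)\setminus F$. These values lie in $u_1$ by (b) and (d), and zeros never violate (e). This gives a common extension.

3) We can lengthen any condition by zeros, and add any $\xi\in F_k$ to its domain. We can also add one level with any new values of the $f(\xi)$ allowed by (e): take for $u'$ the new values of $f$ together with all $s\cat0$, $s\in u$. By density and (e), the $b_{k,\xi}$ are distinct proper branches and both equivalences hold.

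Suppose that $p_0$ forces $\dot c$ to be a proper branch of $U_k$ different from every $b_{k,\xi}$. Choose successively stronger $p_i$ $(i<\omega)$ with $k$-th coordinates $(\alpha_i,u_i,f_i)$. Make $p_{i+1}$ force that $\dot c$ has a nonzero value in $[\alpha_i,\alpha_{i+1})$, and that it differs below $\alpha_{i+1}$ from $b_{k,\xi}$ for each $\xi\in\dom(f_i)$. This is possible as $\theta$ remains regular. Since $\theta>\aleph_0$, there is a common extension whose $k$-th coordinate is given by \eqref{limit}. It forces that level $\alpha$ of $U_k$ is $u$ and that $\dot c\rest\alpha\notin u$, a contradiction.

4) The two extensions have the same $U_j$ and, by 3), the same $\uf(\bbB_j)$. By 1) they have the same sequences of ordinals of length $<\theta$, so satisfaction is absolute between them.
\end{proof}

\subsection{Preserving the Bounds}

\begin{definition}
1) $\bfK$ is the set of $\bar F=\langle F_k:k<\nu+\nu\rangle$ such that for $k<\nu$, $F_k$ is a club of $\nu$ with $\min(F_k)>k$, and for $k\ge\nu$, $F_k=\nu$. Let $\bbP^*=\bbP(\langle\nu:k<\nu+\nu\rangle)$.

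\noindent 2) A \emph{task} is a tuple $w=(j,\kappa,p,\dot\psi)$, where $j<\nu$, $\kappa\le\theta$ is regular, $p\in\bbP^*$, and $\dot\psi$ is a name consisting of at most $\lambda$ pairs $(\check\xi,r)$ with $\xi<\lambda$ and $r\in\bbP^*$.

\noindent 3) $\bar F\in\bfK$ \emph{bounds $w$ by $\mu$} if $p\in\bbP(\bar F)$, $\dot\psi$ is a $\bbP(\bar F)$-name, and $p$ forces in $\bbP(\bar F)$ that $\dot\psi$ codes a sentence of $\bbL_{\lambda^+,\kappa}$ all of whose $\bbB_j$-models have size $\le\mu$. It \emph{bounds} $w$ if this holds for some cardinal $\mu$.
\end{definition}

Here and below a set is coded by a set of ordinals in the usual way, through G\"odel pairing and the transitive collapse. There are $\nu^\lambda=\nu$ tasks. By the chain condition, every sentence of $\bbL_{\lambda^+,\kappa}$ in an extension by $\bbP(\bar F)$ has a name as in 2).

The next claim says that, as long as the remaining clubs are thin enough, $\nu$ sequences chosen in advance account for all bounds.

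\begin{claim}\label{diamond}
Let $i<\nu$ and let $\bfD_\beta\subseteq\bfK$ for $\beta<\nu$. Suppose that all members of these sets have the same restriction to $i$. Then there are a club $C\subseteq\nu$ and sets $\bfD'_\beta\subseteq\bfD_\beta$ of size $\le\nu$ with the following property. If $\bar S\in\bfD_\beta$ and $S_k\subseteq C$ for $i\le k<\nu$, then $\bar S\le\bar F$ for some $\bar F\in\bfD'_\beta$.
\end{claim}

\begin{proof}
For $\bar F\in\bfK$ and $\delta<\nu$ let $\bar F[\delta]=\{(k,\xi)\in\delta\times\delta:\xi\in F_k\}$. Let $\langle A_\delta:\delta<\nu\rangle$ be a diamond sequence for subsets of $\nu\times\nu$. Whenever possible choose $\bar F^{\beta,\delta}\in\bfD_\beta$ with $\bar F^{\beta,\delta}[\delta]=A_\delta$, and let $\bfD'_\beta$ consist of these choices. Let $C$ be the set of $\gamma<\nu$ which belong to $F^{\beta,\delta}_k$ for all $\beta,\delta,k<\gamma$ for which this is defined. As a diagonal intersection of clubs, $C$ is a club.

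Given $\bar S\in\bfD_\beta$ as in the statement, choose $\delta>\beta$ such that $\bar S[\delta]=A_\delta$ and $\delta$ is a limit point of $S_k$ for all $k<\delta$. Then $\bar F=\bar F^{\beta,\delta}$ is defined. For $k<i$ and $k\ge\nu$ we have $S_k=F_k$.

Let $i\le k<\nu$ and $\gamma\in S_k$, so $k<\gamma$. If $\gamma<\delta$, then $\gamma\in F_k$ because $\bar F[\delta]=\bar S[\delta]$. If $\gamma=\delta$, then $\gamma$ is a limit point of $F_k\cap\delta=S_k\cap\delta$, so $\gamma\in F_k$. If $\gamma>\delta$, then $\gamma\in F_k$ because $\gamma\in C$.
\end{proof}

The coordinates $\ge\nu$ serve to make bounds survive further forcing.

\begin{claim}\label{absorb}
Suppose that $\bar F$ bounds $(j,\kappa,p,\dot\psi)$ by $\mu$, and $\bar S\in\bfK$. Then $(p,1)$ forces in $\bbP(\bar F)\times\bbP(\bar S)$ that all $\bbB_j$-models of $\dot\psi$ have size $\le\mu$. Here $\bbB_j$ and $\dot\psi$ refer to the first factor.
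\end{claim}

\begin{proof}
The product is the forcing associated with the disjoint union of the families $\bar F$ and $\bar S$. Let $K_0$ consist of the coordinates $<\nu$ of $\bar F$ and the at most $\lambda$ coordinates mentioned in $p$ and $\dot\psi$. Relabel the coordinates of the union injectively, fixing $K_0$ and sending all others into $(\nu+\nu)\setminus K_0$. On the latter set $F_k=\nu$. So the relabelled family is $\le\bar F$, and $p$, $\dot\psi$ and coordinate $j$ are unchanged. If an extension of $(p,1)$ forced a model of size $>\mu$, then by \ref{forcing}(2),(4) an extension of $p$ would force this in $\bbP(\bar F)$.
\end{proof}

\subsection{The Construction}

\begin{proof}[Proof of Theorem \ref{C}]
\underline{Stage A}: choosing the clubs.

By recursion on $i<\nu$ we choose clubs $C_i,S_i$ and a set $z_i$. At stage $i$, for each task $w=(j,\kappa,p,\dot\psi)$ with $j<i$, let
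\[
\bfD_{i,w}=\{\bar F\in\bfK:F_k=S_k\text{ for all }k<i,\text{ and }\bar F\text{ bounds }w\}.
\]
Apply \ref{diamond} to these sets, obtaining $C_i$ and $\bfD'_{i,w}$. Put
\[
z_i=\{(w,\bar F,\bbP(\bar F)):w\text{ as above},\ \bar F\in\bfD'_{i,w}\}.
\]
Then $z_i\in\cH(\nu^+)$, so it is coded by some $Z_i\subseteq\nu$. Choose a club $S_i\subseteq\bigcap_{k\le i}C_k$ with $\min(S_i)>i$, whose increasing enumeration $\langle s_{i,\xi}:\xi<\nu\rangle$ satisfies
\[
s_{i,\xi+1}\in W\iff\xi\in Z_i.
\]
This is possible because $W$ and its complement are stationary.

Put $S_k=\nu$ for $\nu\le k<\nu+\nu$, so $\bar S\in\bfK$. Our forcing is $\bbP(\bar S)$, which has size $\nu$. Let $G$ be generic. By \ref{forcing} and counting names, in $V[G]$ we have $2^\theta=2^\lambda=\nu$, $|\bbB_i|=\theta$ and $|\uf(\bbB_i)|=\nu$.

Fix $i<\nu$ and a regular $\kappa\le\theta$. Call a member $(w,\bar F,\bbP(\bar F))$ of $z_i$ \emph{relevant} if the second component of $w$ is $\kappa$. In $V$, let $\mu_*\ge\nu$ be the least cardinal such that $\bar F$ bounds $w$ by $\mu_*$ for every relevant member.

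\smallskip\noindent\underline{Stage B}: in $V[G]$, $H(\bbL_{\lambda^+,\kappa}[\bbB_j])\le\mu_*^+$ for $j<i$.

Suppose that the $\bbB_j$-models of $\psi$ are bounded in size. Then $\bar S$ bounds a task $w=(j,\kappa,p,\dot\psi)$, where $p\in G$ and $\dot\psi$ names a code for $\psi$. So $\bar S\in\bfD_{i,w}$. Also $S_k\subseteq C_i$ for $i\le k<\nu$. Hence $\bar S\le\bar F$ for some $\bar F\in\bfD'_{i,w}$. Now $\bar F$ bounds $w$ by $\mu_*$ and $F_j=S_j$. By \ref{forcing}(2),(4), $\bar S$ bounds $w$ by $\mu_*$ too.

\smallskip\noindent\underline{Stage C}: in $V[G]$, $2^{\mu_*}<H(\bbL_{\lambda^+,\kappa}[\bbB_i])$.

Work in $V[G]$ and let $a=(\lambda,\kappa,U_i,{}^{<\theta}4)\in\cH(\lambda^+)$. A $(\kappa,\bbB_i)$-host containing $a$ contains all proper branches of $U_i$. By \ref{forcing}(3) it defines on them a copy of $(S_i,<,W\cap S_i)$. The order is a true well-ordering, so the host correctly defines $\nu$, then $Z_i$, and then $z_i$. The definition is the same in all such hosts.

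Using this definition, call an ordinal $y$ \emph{reachable} if there are a relevant $(w,\bar F,\bbP(\bar F))\in z_i$, with $w=(j,\kappa,p,\dot\psi)$, and an extension $p'$ of $p$ such that
\[
p'\Vdash_{\bbP(\bar F)}\text{``$\ZF$ holds and $\dot\psi$ has a $\bbB_j$-model of size $\ge|y|$''.}
\]
Here $\bbB_j$ is the algebra added by $\bbP(\bar F)$. Let $\varphi(x,a)$ say that $x$ is the supremum of $\nu$ and the reachable ordinals.

\smallskip\noindent $(*)_1$ If a $(\kappa,\bbB_i)$-host $M$ containing $a$ regards $y$ as reachable, then $|y_M|\le\mu_*$.

[Why? Take witnesses $w,\bar F,p'$ in $M$. They lie in the well-founded part. Let $G'\subseteq\bbP(\bar F)$ be generic over $V[G]$ with $p'\in G'$. Then $G'$ is generic over $M$. Form $M[G']$, as the usual quotient of the names of $M$ if $M$ is ill founded. By the forcing theorem it is a host, and it satisfies the displayed statement.

The extension $V[G][G']$ is obtained from $V$ by the forcing associated with the disjoint union of $\bar S$ and $\bar F$, so \ref{forcing} applies to it. In particular, a set of fewer than $\kappa$ names of $M$ lies in $V[G]$, and so is coded in $M$. Hence $M[G']$ is $\kappa$-closed in $V[G][G']$. It contains the tree added by $G'$ at coordinate $j$ and the generic branches of that tree, which by \ref{forcing}(3) are all its proper branches. So it contains every ultrafilter of the corresponding algebra.

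By \ref{abs}, the sentence named by $\dot\psi$ really has a $\bbB_j$-model of size $\ge|y_M|$ in $V[G][G']$. Cardinals are preserved, so \ref{absorb} gives $|y_M|\le\mu_*$.]

\smallskip
If such a host satisfies $\varphi(x,a)$, then all proper initial segments of the linear order $x_M$ have size $\le\mu_*$. So $|x_M|\le\mu_*^+$, and $\Sp_{\kappa,\bbB_i}(\varphi,a)$ is bounded.

\smallskip\noindent $(*)_2$ For large suitable $\chi$, $(V_\chi)^{V[G]}\models\varphi(x,a)$ for some $x\ge\mu_*$.

[Why? The supremum exists by $(*)_1$. Let $\mu$ be a cardinal with $\nu\le\mu<\mu_*$. By the minimality of $\mu_*$, for some relevant member an extension $p'$ of $p$ forces over $V$ that $\dot\psi$ has a $\bbB_j$-model of size $\ge\mu^+$. By \ref{forcing}(4), applied to $\bar F$ and its disjoint union with $\bar S$, $p'$ forces this over $V[G]$ as well. So $\mu^+$ is reachable.]

\smallskip
Stage C now follows from \ref{host}(2).

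\smallskip\noindent\underline{Stage D}: the theories.

By Stages B and C, $\langle H(\bbL_{\lambda^+,\kappa}[\bbB_i]):i<\nu\rangle$ is strictly increasing in $V[G]$. Let $T_i=T_{\bbB_i,\kappa}$. By \ref{examples}, $H(\bfN_{\lambda,T_i})=H(\bbL_{\lambda^+,\kappa}[\bbB_i])$, $\kappa_r(T_i)=\kappa$, $|T_i|=\theta$ and $|D(T_i)|=2^\theta=\nu$. By \ref{facts}(1), $T_i$ is stable exactly in the cardinals $\mu=\mu^{<\kappa}\ge\nu$.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{D}]
Assume GCH. If $\lambda$ is singular or $\aleph_0$, then \ref{A}(1) applies in every extension preserving cofinalities and GCH. If $\lambda$ is regular and uncountable, then $\lambda^{<\lambda}=\lambda$, and $2^\lambda=\lambda^+$ implies $\diamondsuit_{\lambda^+}$ by \cite{Sh10}. Apply Theorem \ref{C} with $\theta=\lambda$ and $\nu=\lambda^+$. The forcing is $\lambda$-complete, $\lambda^+$-c.c.\ and of size $\lambda^+$, so it preserves cofinalities and GCH. This proves 2).

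Taking $\kappa=\aleph_1$, both parts of Question \ref{q} have a negative answer in this extension. By Theorems \ref{A} and \ref{B} both have a positive answer in $L$. This proves 1).
\end{proof}

\end{document}
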